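\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{The Exact Price of Unconfusing: Optimal Entropy Bounds for the Coding-Logic Correspondence and the Butterfly Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coding-logic correspondence assigns to a coding task a confusion hypergraph, whose entropy $h$ gives the optimal one-shot communication cost up to a logarithmic gap. We determine this gap exactly. For every $h>0$, the possible values of the optimal cost, in nats, form the interval $[h,F(h))$, where $F(h)=\min_{\lambda>1}(\lambda h+\ln\sum_{k\ge0}e^{-\lambda(1+1/2+\cdots+1/k)})$. Earlier results determine the worst case only in the limit of large $h$. We then show that the butterfly network does better when its sources are ordinary random variables: its worst-case cost lies between $h+\ln(h+1)$ and $h+\ln(h+5/2)$. The optimal constant term therefore drops from $1-\gamma$ to $0$, where $\gamma$ is Euler's constant. For index coding with many users, the constant $1-\gamma$ is needed even for random variables. This determines the largest gap between chromatic entropy and K\"orner graph entropy up to $O(1/h)$.
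\end{abstract}

\section{Introduction}

A zero-error coding task can be described by listing the sets of outcomes that are allowed to share a message. Such a family $\X$ is called a confusion hypergraph, or \emph{hyperconfusion}. Li \cite{li-logic} showed that the hyperconfusion of a network can be computed by evaluating a logical formula. In the butterfly network, a satellite broadcasts one message to two users, who hold $\X$ and $\Y$ respectively, and each user wants the information of the other. The formula is
\begin{equation}
\M^*:=(\X\to\Y)\cap(\Y\to\X).\label{eq:M}
\end{equation}

The entropy $H(\M^*)$ is the value of a convex program. The message that is actually sent must be a random variable, and the smallest entropy of such a message, which we denote by $H^*(\M^*)$, can be larger. For a small example of this difference, take three equally likely outcomes, any two of which may share a message. The hyperconfusion has entropy $\ln(3/2)\approx0.405$. The best message has distribution $(2/3,1/3)$ and entropy about $0.637$.

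The \emph{unconfusing lemma} of \cite{li-logic} bounds the difference by a logarithmic term. It is what turns formulae into codes, and its application to (\ref{eq:M}) is the butterfly theorem of \cite{li-logic}. The lemma was derived from the strong functional representation lemma (SFRL) \cite{sfrl}. The optimal constant of the SFRL has since been found \cite{li-optimal}. The proofs in \cite{li-optimal} show that the worst case of $H^*$ at entropy $h$ is
\begin{equation}
h+\ln h+1-\gamma+O\big(h^{-1}(\ln h)^2\big)\qquad\text{as }h\to\infty.\label{eq:known}
\end{equation}

In this paper, we find the worst case for every $h$. Let
\begin{equation}
\eta(k):=\sum_{j=1}^{k-1}\frac1j,\qquad F(h):=\min_{\lambda>1}\Big(\lambda h+\ln\sum_{k=1}^{\infty}e^{-\lambda\eta(k)}\Big).\label{eq:F}
\end{equation}
We show that a pair $(h,y)$ with $0<h<\infty$ equals $(H(\X),H^*(\X))$ for some hyperconfusion $\X$ if and only if
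\[
h\le y<F(h)
\]
(Theorem \ref{thm:exact}). The same holds for the butterfly network (Corollary \ref{cor:butterfly}). The proof rests on two facts. The entropy $H(\X)$ is exactly the mean of $\eta$ under a random code, and the maximum entropy distribution under this moment constraint is a mixture of geometric distributions.

The sources that approach $F$ are general hyperconfusions. In the usual butterfly network, the sources are two random variables with an arbitrary joint distribution. For this case we prove
\begin{equation}
H^*(\M^*)\le h+\ln(h+5/2),\qquad h=H(\M^*),\label{eq:rv-intro}
\end{equation}
and show that the worst case exceeds $h+\ln(h+1)$ (Theorem \ref{thm:rv}). Hence the optimal constant term is $0$. In view of (\ref{eq:known}), no general SFRL bound in terms of mutual information can give (\ref{eq:rv-intro}). We instead treat the messages as time slots, and round a fractional schedule to an edge colouring. The saving disappears in index coding with arbitrarily many users (Theorem \ref{thm:graph}). Table \ref{tab:compare} compares the bounds.

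\begin{table}[ht]
\centering
\caption{Worst-case cost of the butterfly network in bits. Here $\bar h=h\log_2e$ and $c=(1-\gamma)\log_2e-\log_2\log_2e\approx0.0812$.}\label{tab:compare}
{\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
\hline
\textbf{Sources} & \textbf{Reference} & \textbf{Upper bound} & \textbf{Lower bound}\\
\hline
Hyperconfusions & \cite{li-logic} & $\bar h+\log_2(\bar h+3.4)+1$ & $\bar h$\\
Hyperconfusions & via \cite{li-optimal} & $\bar h+\log_2\bar h+c+O(\bar h^{-1}\log\bar h)$ & $\bar h+\log_2\bar h+c-O(\bar h^{-1}\log^2\bar h)$\\
Hyperconfusions & Corollary \ref{cor:butterfly} & \multicolumn{2}{l}{exactly $F(h)\log_2e$, which is less than $\bar h+\log_2(\bar h+1.74)+0.082$}\\
Random variables & Theorem \ref{thm:rv} & $\bar h+\log_2(\bar h+3.61)-0.528$ & $\bar h+\log_2(\bar h+1.44)-0.529$\\
\hline
\end{tabular}}
\end{table}

Section \ref{sec:previous} discusses earlier work, and Section \ref{sec:defs} collects the definitions. Section \ref{sec:exact} gives the exact unconfusing lemma. Sections \ref{sec:rv} and \ref{sec:graph} treat networks whose sources are random variables. The longer proofs are in the Appendix.

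\subsection*{Notations}

Entropy is in nats, except in Table \ref{tab:compare}. Let $\mathbb N:=\{1,2,\ldots\}$ and $[n]:=\{1,\ldots,n\}$. Hyperconfusions are written in sans-serif letters and are defined over finite probability spaces $(\Omega,p)$. We write $D(\cdot\Vert\cdot)$ for relative entropy and $H_b$ for the binary entropy function. The distribution $\mathrm{Geom}(v)$ has mass $v(1-v)^{k-1}$ at $k\in\mathbb N$.

\section{Previous Works}\label{sec:previous}

\subsection{Epsilon Entropy and Functional Representation}

The quantity $H^*$ is a form of the epsilon entropy of Posner and Rodemich \cite{posner}, who bounded it in terms of mutual information with a logarithmic gap. Sending the index of the first random set that contains the outcome is a standard method for such bounds \cite{posner,kpv,kostina}, and we use it as well.

The SFRL \cite{sfrl} (see also \cite{harsha}) gives a bound of the same form for arbitrary channels. The version used in \cite{li-logic} is from \cite{li-layered}. The work closest to ours is \cite{li-optimal}, which proves (\ref{eq:known}) for the SFRL. Its converse uses a random subset whose density has a beta distribution, together with a majorization argument. We take both the random subset and the majorization argument from \cite{li-optimal}. What we add is the extremal distribution of the density, and an upper bound that matches it for every $h$. In another direction, \cite{flamich} characterizes one-shot costs within an additive constant, using functional information in place of mutual information.

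\subsection{Graph Entropy and Chromatic Entropy}

If $\X$ consists of the independent sets of a graph, then $H(\X)$ is the K\"orner entropy \cite{korner}, and $H^*(\X)$ is the chromatic entropy of Alon and Orlitsky \cite{alon}, who compared the two. Cardinal et al.\ \cite{cardinal} showed that, for perfect graphs with the uniform distribution, the largest gap is $\ln h+O(1)$.

\subsection{Conditional Compression and Edge Colouring}

For a single user with side information, the discrete layered entropy \cite{li-layered} gives the bound $h+\ln(h+e)$. The encoder sends the rank of the source given the side information. With two users, the two rankings need not agree. Bipartite edge colouring was applied to the two-user problem in \cite{kimura}, one joint type at a time.

Assigning edges to blocks of time by iterated rounding, and colouring each block by K\H{o}nig's theorem, is a method from coflow scheduling \cite{rohwedder,cherniavskii}. The form of iterated rounding that we need is a special case of a theorem of Kir\'aly, Lau and Singh \cite{kls}. We combine it with dependent rounding on bipartite graphs \cite{gandhi}.

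\section{Hyperconfusions, Codes and Entropy}\label{sec:defs}

\subsection{Definition of Hyperconfusion and Code}

We recall the setting of \cite{li-logic}.

\begin{defn}
A \emph{hyperconfusion} over $\Omega$ is a nonempty downward closed family $\X\subseteq2^\Omega$. Its members are called \emph{confusable}. Its \emph{entropy} is
\begin{equation}
H(\X):=\min_{p_{A|Z}:\,Z\in A\in\X}I(Z;A)=\min_{v\in\mathcal C(\X)}\sum_{\omega\in\Omega}p(\omega)\ln\frac1{v(\omega)},\label{eq:H}
\end{equation}
where $Z\sim p$, and $\mathcal C(\X)$ is the convex hull of the indicator vectors of the confusable sets. The \emph{implication} is $\X\to\Y:=\{A\subseteq\Omega:\,\X\cap2^A\subseteq\Y\}$. For a random variable $X$ on $\Omega$, the hyperconfusion $\mathrm{oi}(X)$ consists of the sets on which $X$ is constant.
\end{defn}

The two expressions in (\ref{eq:H}) are shown to be equal in \cite{li-logic}. We only consider $H(\X)<\infty$. After discarding outcomes of probability zero, we may then assume that every singleton is confusable.

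\begin{defn}
A \emph{code} for $\X$ is a random variable $K:\Omega\to\mathbb N$ with $\mathrm{oi}(K)\subseteq\X$. The \emph{communication cost} $H^*(\X)$ is the smallest entropy of a code for $\X$.
\end{defn}

This is the minimum that appears in the unconfusing lemma. Taking $A$ in (\ref{eq:H}) to be the level set of $K$ that contains $Z$ shows $H(\X)\le H^*(\X)$. The requirements $\X\cap\M\subseteq\Y$ and $\Y\cap\M\subseteq\X$ of the butterfly network are equivalent to $\M\subseteq\M^*$, so its optimal cost is $H^*(\M^*)$.

\subsection{Two Standard Entropy Bounds}

A \emph{cost function} is a map $a:\mathbb N\to\mathbb R$. Let $\Xi_a(\lambda):=\sum_ke^{-\lambda a(k)}$. When this sum is finite, let $q_\lambda(k):=e^{-\lambda a(k)}/\Xi_a(\lambda)$. For every random variable $K\in\mathbb N$ of finite mean cost,
\begin{equation}
H(K)=\lambda\E[a(K)]+\ln\Xi_a(\lambda)-D(p_K\Vert q_\lambda).\label{eq:gibbs}
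\end{equation}

\begin{lem}\label{lem:gibbs}
Assume $a(1)=0$ and $a(k)=\ln k+O(1)$. For $h>0$, the minimum
\[
\Phi_a(h):=\min_{\lambda>1}\big(\lambda h+\ln\Xi_a(\lambda)\big)
\]
is attained. At the minimizer, $q_\lambda$ has mean cost $h$ and entropy $\Phi_a(h)$. Every finitely supported $K$ with $\E[a(K)]\le h$ satisfies $H(K)<\Phi_a(h)$.
\end{lem}

\begin{IEEEproof}
The function being minimized is smooth on $(1,\infty)$ and tends to infinity at both ends. Its derivative is $h$ minus the mean cost of $q_\lambda$. The claims follow from (\ref{eq:gibbs}), where the last inequality is strict because $q_\lambda$ has infinite support.
\end{IEEEproof}

Note that $F=\Phi_\eta$. Our lower bounds use the following form of the majorization argument.

\begin{lem}\label{lem:major}
Let $J\in\mathbb N$ be a random variable, and let $K_1,K_2,\ldots$ be finitely supported random variables. Suppose that for all $n,k$, any $k$ values of $K_n$ have total probability at most $\PP(J\le k)+\epsilon_n$, where $0<\epsilon_n\to0$. Then $\liminf_nH(K_n)\ge H(J)$.
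\end{lem}

\begin{IEEEproof}
Let $J_n\in\mathbb N$ satisfy $\PP(J_n\le k)=\min\{1,\PP(J\le k)+\epsilon_n\}$ for $k\ge1$. Its distribution majorizes that of $K_n$, so $H(K_n)\ge H(J_n)$ by Schur concavity. Since $p_{J_n}\to p_J$ pointwise, the result follows from Fatou's lemma.
\end{IEEEproof}

\section{The Exact Unconfusing Lemma}\label{sec:exact}

\subsection{Harmonic Cost}

If the $k$-th message is charged the harmonic number $\eta(k)$, then a hyperconfusion can be converted to a code with no loss.

\begin{lem}\label{lem:harmonic}
Every hyperconfusion $\X$ has a code $K$ with $\E[\eta(K)]\le H(\X)$.
\end{lem}

\begin{IEEEproof}
Assume $p>0$, and let $v>0$ attain (\ref{eq:H}). Draw i.i.d.\ confusable sets $A_1,A_2,\ldots$ with $\PP(\omega\in A_i)=v(\omega)$. Almost surely, $K(\omega):=\min\{i:\omega\in A_i\}$ is a code. For fixed $\omega$, we have $K(\omega)\sim\mathrm{Geom}(v(\omega))$, and hence\footnote{This elementary identity has also been used for unbiased estimation of entropy \cite{montgomery}.}
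\begin{equation}
\E[\eta(K(\omega))]=\sum_{j\ge1}\frac{\PP(K(\omega)>j)}{j}=\sum_{j\ge1}\frac{(1-v(\omega))^j}{j}=\ln\frac1{v(\omega)}.\label{eq:harmonic}
\end{equation}
Average over $\omega\sim p$, and fix a realization of the sets whose mean cost is at most this average.
\end{IEEEproof}

Lemmas \ref{lem:gibbs} and \ref{lem:harmonic} give $H^*(\X)<F(H(\X))$ when $H(\X)>0$. This argument uses only one moment of $K$, although the index in the proof is always a mixture of geometric random variables. The next lemma shows that nothing is lost, because the maximum entropy distribution is such a mixture.\footnote{It is an instance of the fact that $e^{-g}$ is completely monotone for a Bernstein function $g$ \cite{schilling}.}

\begin{lem}\label{lem:mixture}
For every $h>0$, there are random variables $V\in(0,1]$ and $J|V\sim\mathrm{Geom}(V)$ with $\E[\ln(1/V)]=h$ and $H(J)=F(h)$.
\end{lem}

\begin{IEEEproof}
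Let $\lambda$ attain (\ref{eq:F}). Take a Poisson process on $(0,1)$ with intensity $\lambda\,\mathrm du/u$, and let $T$ be the product of $1-u$ over its points $u$. Then $0\le T<1$ almost surely. The exponential formula for Poisson processes gives
\[
\E[T^{k-1}]=\exp\Big(-\lambda\int_0^1\frac{1-(1-u)^{k-1}}{u}\,\mathrm du\Big)=e^{-\lambda\eta(k)}.
\]
Summing over $k$ gives $\E[1/(1-T)]=\Xi_\eta(\lambda)$. Hence we can define the distribution of $V$ by
\[
\E[g(V)]=\frac1{\Xi_\eta(\lambda)}\E\Big[\frac{g(1-T)}{1-T}\Big]\qquad\text{for measurable }g\ge0.
\]
Then $\PP(J=k)=\E[V(1-V)^{k-1}]=q_\lambda(k)$. By Lemma \ref{lem:gibbs}, $H(J)=F(h)$ and $\E[\eta(J)]=h$. By the identity in (\ref{eq:harmonic}), $\E[\eta(J)]=\E[\ln(1/V)]$.
\end{IEEEproof}

\subsection{The Range of the Communication Cost}

We can now state the main result. The proof is completed in Appendix \ref{app:exact}.

\begin{thm}[Exact unconfusing lemma]\label{thm:exact}
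As $\X$ ranges over the hyperconfusions of finite entropy over finite probability spaces, the set of pairs $(H(\X),H^*(\X))$ is exactly
\begin{equation}
\{(0,0)\}\cup\{(h,y):\,0<h\le y<F(h)\}.\label{eq:region}
\end{equation}
\end{thm}

Taking $\Y=2^\Omega$ in (\ref{eq:M}) gives $\M^*=\X$, so every hyperconfusion arises from a butterfly network. We obtain the optimal form of the butterfly theorem.

\begin{cor}\label{cor:butterfly}
Over all hyperconfusions $\X,\Y$ with $H(\M^*)<\infty$, the set of pairs $(H(\M^*),H^*(\M^*))$ is exactly (\ref{eq:region}).
\end{cor}

The following estimates of $F$ are proved in Appendix \ref{app:F}.

\begin{prop}\label{prop:F}
For all $h>0$,
\[
h+\ln h+1-\gamma<F(h)\le h+\ln(h+e^\gamma-\gamma)+1-\gamma.
\]
Moreover, $F(h)\le h\ln(1/h)+O(h)$ as $h\to0$.
\end{prop}

Theorem \ref{thm:exact} also sharpens the converse for the SFRL. Let $(Z,A)$ attain (\ref{eq:H}), and suppose $A=g(Z,W)$ with $W$ independent of $Z$. For almost every $w$, the level sets of $g(\cdot,w)$ are confusable, so $H(A|W)\ge H^*(\X)$. Therefore, every SFRL bound at mutual information $h>0$ is at least $F(h)$, which exceeds $h+\ln h+1-\gamma$. This removes the error term $-12h^{-1}(\ln h)^2$ from the converse in \cite{li-optimal}.

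\section{Butterfly Network with Random Variables}\label{sec:rv}

Let $\X=\mathrm{oi}(X)$ and $\Y=\mathrm{oi}(Y)$. Form the bipartite graph whose edges are the possible values of $(X,Y)$. A set of outcomes is in $\M^*$ if and only if its image under $(X,Y)$ is a matching. Since only maximal sets matter in (\ref{eq:H}), $H(\M^*)$ is the entropy of the family of matchings of this graph. Every proper edge colouring is a code. We study the worst case
\[
B(h):=\sup\big\{H^*(\M^*):\,X,Y\text{ are random variables with }H(\M^*)\le h\big\}.
\]

A natural guess for $B$ comes from the case where $X$ is a function of $Y$, so that only one user needs the message. Let
\[
\ell(k):=k\ln k-(k-1)\ln(k-1),\qquad G(h):=\Phi_\ell(h),
\]
where $0\ln0=0$. In this case $H(\M^*)=H(Y|X)$ \cite{li-logic}, and the rank $K$ of $Y$ given $X$ satisfies $\E[\ell(K)]\le H(Y|X)$ \cite{li-layered}. Hence the cost is at most $G(h)$. We show that a second user raises the worst case for every $h$, but only by $O(1/h)$.

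\begin{thm}\label{thm:rv}
For all $h>0$,
\[
h+\ln(h+1)\le G(h)<B(h)\le h+\ln(h+5/2).
\]
In particular, $B(h)=h+\ln h+\Theta(1/h)$ as $h\to\infty$.
\end{thm}

The upper bound is proved in Appendices \ref{app:round} and \ref{app:upper}, and the lower bounds in Appendix \ref{app:lower}. We do not determine $B(h)$ exactly.

We describe the idea of the upper bound. The random code in Lemma \ref{lem:harmonic} is wasteful because it draws edges that are already covered. Consider instead the schedule that serves each edge $\omega$ at rate $v(\omega)$ during the time interval $(0,1/v(\omega)]$. It loads each vertex at rate at most $1$. If time $t$ costs $1+\ln t$, then the mean cost of $\omega$ is exactly $\ln(1/v(\omega))$. We cut time into windows, and round this schedule with one extra colour per window. An extra colour matters little in a late window. In the first window, where it would be expensive, we arrange the colours by repeated halving.

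\section{Index Coding and Chromatic Entropy}\label{sec:graph}

Call a hyperconfusion \emph{graphical} if it consists of the independent sets of a graph on $\Omega$. Every graphical hyperconfusion arises from index coding with dependent random variables, in the sense of \cite{li-logic}. For each edge $\{a,b\}$, introduce a user who wants the outcome $Z$, and who knows the random variable $U_{ab}$ obtained from $Z$ by merging the values $a$ and $b$. The requirement $\bigcap_{\{a,b\}}(\mathrm{oi}(U_{ab})\to\mathrm{oi}(Z))$ is the family of independent sets.

With the number of users unrestricted, the constant $1-\gamma$ is needed again. The proof is in Appendix \ref{app:graph}.

\begin{thm}\label{thm:graph}
For every $h>1$, there is a graphical $\X$ with $H(\X)\le h$ and
\[
H^*(\X)>h+\ln(h-1)+1-\gamma-1/h.
\]
Consequently, the supremum of the chromatic entropy over probabilistic graphs of K\"orner entropy at most $h$ is $h+\ln h+1-\gamma+O(1/h)$.
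\end{thm}

\appendix

\subsection{Proof of Theorem \ref{thm:exact}}\label{app:exact}

We first show that every geometric mixture gives a lower bound. The first claim below is essentially the construction of \cite{li-optimal}, for a general density $V$. The second claim, which is needed for Theorem \ref{thm:graph}, follows Kleitman's argument on unions of intersecting families \cite{kleitman}.

\begin{lem}\label{lem:subsets}
Let $V\in(0,1]$ and $J|V\sim\mathrm{Geom}(V)$. There are hyperconfusions $\X_n$ with $H(\X_n)\le\E[\ln(1/V)]$ and $\liminf_nH^*(\X_n)\ge H(J)$. If $V\le1/2$, they can be chosen to be graphical.
\end{lem}

\begin{IEEEproof}
Let $\pi_v(S):=v^{|S|}(1-v)^{n-|S|}$ for $S\subseteq[n]$. Let $\Omega$ be the set of nonempty subsets of $[n]$. Given $V$, draw the outcome $S$ with probability $\pi_V(S)|S|/(nV)$, and let $p$ be its marginal distribution. Under $\pi_v$, the ratio $|S|/(nv)$ has mean $1$ and variance at most $1/(nv)$. Hence the total variation distance between $p$ and $\E[\pi_V]$ is at most
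\[
\epsilon_n:=\E\big[\min\{1,(nV)^{-1/2}\}\big]\to0.
\]
Let $\X_n$ consist of the sets $A_i:=\{S\in\Omega:i\in S\}$, $i\in[n]$, and their subsets. The average of the indicator vectors of $A_1,\ldots,A_n$ is $S\mapsto|S|/n$. Since $\E[n/|S|\mid V]\le1/V$, Jensen's inequality gives
\[
H(\X_n)\le\E[\ln(n/|S|)]\le\E[\ln(1/V)].
\]
The union of any $k$ confusable sets has $\pi_v$-measure at most $1-(1-v)^k$. It therefore has $p$-measure at most $\PP(J\le k)+\epsilon_n$. The first claim follows from Lemma \ref{lem:major}.

For the second claim, enlarge $\X_n$ to all pairwise intersecting families. These are the independent sets of the graph that joins disjoint subsets. The enlargement does not increase $H(\X_n)$. For $v\le1/2$, every intersecting family has $\pi_v$-measure at most $v$, by the biased Erd\H{o}s--Ko--Rado theorem (see \cite{friedgut}). Given $k$ intersecting families, replace each by its upward closure, which is still intersecting. The complements are downward closed, each with measure at least $1-v$. Harris's inequality \cite{harris} states that downward closed families are positively correlated under a product measure. Hence the complements have an intersection of measure at least $(1-v)^k$. The union of the $k$ families again has measure at most $1-(1-v)^k$, and we conclude as before.
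\end{IEEEproof}

We now prove the theorem. If $H(\X)=0$, the code in Lemma \ref{lem:harmonic} is constant, so $H^*(\X)=0$. If $H(\X)=h>0$, then $h\le H^*(\X)<F(h)$ by Lemmas \ref{lem:gibbs} and \ref{lem:harmonic}. The point $(0,0)$ is attained by $2^\Omega$. It remains to attain the other points of (\ref{eq:region}).

Given hyperconfusions $\X_i$ over finitely many disjoint spaces $(\Omega_i,p_i)$, and weights $t_i\ge0$ with sum $1$, define their \emph{mixture} to be
\[
\X:=\Big\{\bigcup_iA_i:\,A_i\in\X_i\Big\}\quad\text{over}\quad\Big(\bigcup_i\Omega_i,\ \sum_it_ip_i\Big).
\]
Since $\mathcal C(\X)=\prod_i\mathcal C(\X_i)$, we have $H(\X)=\sum_it_iH(\X_i)$. A code for $\X$ is a choice of one code for each $\X_i$. Hence $H^*(\X)\ge\sum_it_iH^*(\X_i)$ by concavity of entropy, with equality if some $t_i=1$. Also, $H^*(\X)$ is continuous in the weights, since it is a minimum over finitely many partitions.

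Fix $0<h\le y<F(h)$. By Lemmas \ref{lem:mixture} and \ref{lem:subsets}, there is $\X_1$ with $H(\X_1)\le h$ and $H^*(\X_1)>y$. Choose $t\in(0,1)$ with $(1-t)H^*(\X_1)>y$. Mix $\X_1$ and $\mathrm{oi}(U)$ with weights $1-t$ and $t$, where $U$ is a random variable of entropy $(h-(1-t)H(\X_1))/t$. The result $\X_2$ has $H(\X_2)=h$ and $H^*(\X_2)>y$.

Finally, mix $\X_2$ with $\mathrm{oi}(U')$, where $H(U')=h$. As the weight of $\mathrm{oi}(U')$ moves from $0$ to $1$, the entropy stays equal to $h$, while $H^*$ moves continuously from a value above $y$ to $h$. Hence it takes the value $y$.

\subsection{Proof of Proposition \ref{prop:F}}\label{app:F}

Write $\lambda=1+s$ and $c:=e^\gamma-\gamma$. We use the standard bounds $\gamma+\ln(k-1/2)\le\eta(k)\le\gamma+\ln k$. By convexity, $(k-1/2)^{-1-s}\le\int_{k-1}^kt^{-1-s}\,\mathrm dt$ for $k\ge2$. Hence
\[
\Xi_\eta(1+s)\le1+\frac{e^{-\gamma(1+s)}}s=\frac{e^{-\gamma}}s\big(e^\gamma s+e^{-\gamma s}\big)\le\frac{e^{-\gamma}}s\Big(1+cs+\frac{\gamma^2s^2}2\Big)\le\frac{e^{cs-\gamma}}s,
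\]
where the last step uses $c>\gamma$. Taking $s=1/(h+c)$ gives the upper bound.

In the other direction, $\sum_{k\ge2}k^{-1-s}\ge2^{-s}/s$, so
\[
\Xi_\eta(1+s)\ge1+\frac{e^{-\gamma}}se^{-(\gamma+\ln2)s}\ge\frac{e^{-\gamma}}s+1-e^{-\gamma}(\gamma+\ln2)>\frac{e^{-\gamma}}s.
\]
The lower bound follows from $sh-\ln s\ge1+\ln h$, applied at the minimizer. For the last claim, note that $\Xi_\eta(\lambda)=1+O(e^{-\lambda})$ for $\lambda\ge2$, and take $\lambda=\ln(1/h)$.

\subsection{Two Rounding Lemmas}\label{app:round}

Consider a finite bipartite graph with edge set $E$. For a vector $z$ indexed by $E$ and a vertex $u$, write $z[u]:=\sum_{\omega\ni u}z(\omega)$. A \emph{fractional matching} is a vector $v\ge0$ with $v[u]\le1$ for all $u$. The first lemma is a special case of \cite{kls}, and we include its short proof.

\begin{lem}\label{lem:iterated}
Let $\mathcal J$ be a finite set. Let $x:E\times\mathcal J\to[0,1]$ satisfy $\sum_jx(\omega,j)=1$ for all $\omega$, and let $c:E\times\mathcal J\to\mathbb R$. Put $m(u,j):=\lceil\sum_{\omega\ni u}x(\omega,j)\rceil$. There is a map $\sigma:E\to\mathcal J$ such that
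\[
\sum_\omega c(\omega,\sigma(\omega))\le\sum_{\omega,j}c(\omega,j)x(\omega,j),
\]
and $|\{\omega\ni u:\sigma(\omega)=j\}|\le m(u,j)+1$ for all $u,j$.
\end{lem}

\begin{IEEEproof}
Start with $z=x$ and the constraints $\sum_{\omega\ni u}z(\omega,j)\le m(u,j)$. We modify $z\in[0,1]^{E\times\mathcal J}$ while keeping the row sums $\sum_jz(\omega,j)$ equal to $1$. An entry that reaches $0$ or $1$ is never changed again. A constraint is dropped as soon as it involves at most $m(u,j)+1$ positive entries.

Suppose the set $\mathcal F$ of fractional entries is nonempty. Let $\mathcal R$ be the set of edges that have a fractional entry, and let $\mathcal T$ be the set of remaining constraints that are tight. The fractional entries of an edge in $\mathcal R$ sum to $1$. A constraint in $\mathcal T$ has at least $m(u,j)+2$ positive entries with sum $m(u,j)$, so the sum of $1-z$ over its fractional entries is at least $2$. Each entry lies in at most two constraints. Therefore,
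\[
|\mathcal F|=\sum_{\mathcal F}z+\sum_{\mathcal F}(1-z)\ge|\mathcal R|+|\mathcal T|.
\]
If equality holds, each fractional entry lies in exactly two constraints of $\mathcal T$. Then, as linear forms on $\mathbb R^{\mathcal F}$, the constraints in $\mathcal T$ add up to twice the total of the row sums in $\mathcal R$. In either case, these $|\mathcal R|+|\mathcal T|$ forms have rank less than $|\mathcal F|$.

Hence some nonzero direction supported on $\mathcal F$ preserves all of them. Choose its sign so that the cost does not increase. Move until a new entry becomes integral or a new remaining constraint becomes tight. Each of these events happens at most once per entry or constraint, so the process ends with an integral $z$, which defines $\sigma$. The remaining constraints hold, and the dropped ones are exceeded by at most $1$.
\end{IEEEproof}

Let $d_0:=1$, and $d_i:=2^{i-1}$ for $i\ge1$.

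\begin{lem}\label{lem:dyadic}
Let $r\ge0$ be an integer, and let $v$ be a fractional matching with $v(\omega)\ge2^{-r}$ for all $\omega$. There is a random map $\tau:E\to\{0,\ldots,r\}$ such that, for each $i\le r$, the edge set $\tau^{-1}(i)$ always has maximum degree at most $d_i$, and
\[
\PP(\tau(\omega)\le i)=\min\{1,2^iv(\omega)\}\qquad\text{for all }\omega.
\]
\end{lem}

\begin{IEEEproof}
The incidence matrix of a bipartite graph is totally unimodular \cite{schrijver}. Hence every vector $x\ge0$ is the mean of a random integer vector $z$ satisfying $\lfloor x(\omega)\rfloor\le z(\omega)\le\lceil x(\omega)\rceil$ and $\lfloor x[u]\rfloor\le z[u]\le\lceil x[u]\rceil$ for all $\omega,u$ (see also \cite{gandhi}). Call $z$ a rounding of $x$.

Let $z_r$ be a rounding of $2^rv$. For $i=r,\ldots,1$, given $z_i$, let $z_{i-1}$ be a rounding of $z_i/2$. By downward induction,
\[
\E[z_i]=2^iv,\qquad z_i[u]\le2^i,\qquad\lfloor2^iv(\omega)\rfloor\le z_i(\omega)\le\lceil2^iv(\omega)\rceil.
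\]
It follows that $\PP(z_i(\omega)\ge1)=\min\{1,2^iv(\omega)\}$. Moreover, $z_{i-1}\le z_i$, and $(z_i-z_{i-1})[u]\le\lceil z_i[u]/2\rceil\le2^{i-1}$. Take $\tau(\omega):=\min\{i:z_i(\omega)\ge1\}$.
\end{IEEEproof}

\subsection{Proof of the Upper Bound in Theorem \ref{thm:rv}}\label{app:upper}

We may take $\Omega$ to be the edge set of the bipartite graph, with $p>0$. The minimizer $v$ in (\ref{eq:H}) is a positive fractional matching with $\sum_\omega p(\omega)\ln(1/v(\omega))\le h$. We will construct a cost function $a$ and a proper edge colouring $K$ such that
\begin{equation}
\E[a(K)]\le h,\qquad e\,\Xi_a(1+s)\le\frac{e^{5s/2}}s\quad\text{for all }s>0.\label{eq:goal}
\end{equation}
By (\ref{eq:gibbs}), these give $H(K)\le h+s(h+5/2)-1-\ln s$. Taking $s=1/(h+5/2)$ then proves the bound. Throughout, let
\[
f(t):=t\ln t,\qquad\kappa:=0.06,\qquad\delta:=\ln(64/62).
\]

\emph{Step 1: Two piecewise linear lower bounds on $f$.} Let $\phi$ be the piecewise linear function on $[0,64]$ with breakpoints $0,1,2,4,\ldots,64$ and values
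\[
\phi(0)=\phi(1)=0,\qquad\phi(2)=1,\qquad\phi(t)=f(t)-\kappa t\quad(t=4,8,\ldots,64).
\]
Its seven pieces have lengths $d_0,\ldots,d_6$ and slopes
\[
b_0=0,\quad b_1=1,\quad b_2=4\ln2-0.62,\quad b_i=(i+1)\ln2-\kappa\quad(3\le i\le6).
\]
We claim that $\phi\le f$ on $[1,64]$. On $[1,2]$, this is $t-1\le t\ln t$. On an interval $[w,2w]$, the chord of $f$ exceeds $f$ at $t=wy$ by
\[
t\big((2\ln2)(1-1/y)-\ln y\big)\le t\big(2\ln2-1-\ln(2\ln2)\big)<\kappa t.
\]
Together with $\phi(2)\le f(2)-2\kappa$, this proves the claim.

Next, let $t_j:=4(j+4)^2-2$ for $j\ge0$, so $t_0=62$. Define the windows $W_0:=(0,62]$ and $W_j:=(t_{j-1},t_j]$ for $j\ge1$, and let $L_j$ be the length of $W_j$. Let $\psi$ be continuous and linear on each window, with $\psi(0)=0$ and $\psi(t_j)=f(t_j)-62\kappa$. Its slopes are
\[
a_0=\ln62-\kappa,\qquad a_j=\frac1{L_j}\int_{W_j}(1+\ln t)\,\mathrm dt\quad(j\ge1).
\]
For $j\ge1$, put $i=j+3\ge4$. Since $f''(t)=1/t$, the chord of $f$ on $W_j$ exceeds $f$ by at most
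\[
\frac{L_j^2}{8t_{j-1}}=\frac{(2i+1)^2}{2i^2-1}\le\frac{81}{31}<62\kappa.
\]
Hence $\psi\le f$ on $[62,\infty)$.

\emph{Step 2: Assigning the light edges to windows.} Call an edge \emph{light} if $v(\omega)<1/62$, and \emph{heavy} otherwise. For a light edge, let $x(\omega,j)$ be the probability that a uniform point of $(0,1/v(\omega)]$ lies in $W_j$. Only finitely many $j$ occur. We have $x(\omega,j)\le L_jv(\omega)$ and
\[
\sum_jx(\omega,j)a_j=v(\omega)\psi(1/v(\omega))\le\ln(1/v(\omega)).
\]
Apply Lemma \ref{lem:iterated} to the light edges, with $c(\omega,j)=p(\omega)a_j$. It gives a map $\sigma$ with
\begin{equation}
\sum_{\omega\text{ light}}p(\omega)a_{\sigma(\omega)}\le\sum_{\omega\text{ light}}p(\omega)\ln\frac1{v(\omega)}.\label{eq:light}
\end{equation}
For $j\ge1$, the edge set $\sigma^{-1}(j)$ has maximum degree at most $L_j+1$. The number of edges of $\sigma^{-1}(0)$ at a vertex $u$ is at most
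\begin{equation}
2+62\sum_{\omega\ni u,\ \omega\text{ light}}v(\omega).\label{eq:first}
\end{equation}

\emph{Step 3: The first window.} Let $E_0$ consist of the heavy edges and the edges of $\sigma^{-1}(0)$. On $E_0$, define
\[
v'(\omega):=\frac{\max\{62v(\omega),1\}}{64}.
\]
By (\ref{eq:first}), $64v'[u]\le62v[u]+2\le64$. Thus $v'$ is a fractional matching on $E_0$ with $v'\ge2^{-6}$. Let $\tau$ be given by Lemma \ref{lem:dyadic} with $r=6$. Then $\tau(\omega)$ is distributed as the index of the piece of $\phi$ that contains a uniform point of $(0,1/v'(\omega)]$. Writing $\beta_i:=b_i-\delta$, we obtain
\[
\E[\beta_{\tau(\omega)}]=v'(\omega)\phi(1/v'(\omega))-\delta.
\]
For a heavy edge, this is at most $\ln(1/v'(\omega))-\delta=\ln(1/v(\omega))$. For a light edge in $E_0$, it equals $\ln64-\kappa-\delta=a_0$. Combining with (\ref{eq:light}), some realization of $\tau$ satisfies
\[
\sum_{\omega\in E_0}p(\omega)\beta_{\tau(\omega)}+\sum_{\omega\notin E_0}p(\omega)a_{\sigma(\omega)}\le h.
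\]

\emph{Step 4: The colouring.} Take $d_i$ colours of cost $\beta_i$ for each $0\le i\le6$, and $L_j+1$ colours of cost $a_j$ for each $j\ge1$. Numbering these colours defines the cost function $a$. By K\H{o}nig's theorem \cite{schrijver}, a bipartite graph of maximum degree at most $d$ has a proper edge colouring with $d$ colours. Hence each $\tau^{-1}(i)$, and each $\sigma^{-1}(j)$ with $j\ge1$, can be coloured properly with its own colours. The resulting code $K$ satisfies $\E[a(K)]\le h$.

\emph{Step 5: Bounding $\Xi_a$.} Let $w_i:=d_ie^{1-\beta_i}$ and $\mu:=1+\ln62>5.12$. We have
\begin{equation}
e\,\Xi_a(1+s)=\sum_{i=0}^6w_ie^{-s\beta_i}+e\sum_{j\ge1}e^{-(1+s)a_j}+e\sum_{j\ge1}L_je^{-(1+s)a_j}.\label{eq:three}
\end{equation}
We bound the three sums by integrals of $e^{-sy}$ over consecutive intervals.

For the first sum, we have $w_0=\frac{32}{31}e$, $w_1=\frac{32}{31}$, $w_2=\frac4{31}e^{1.62}$, and $w_i=\frac8{31}e^{1.06}$ for $3\le i\le6$. Cut $[-2.5,5.01]$ into consecutive intervals $I_0,\ldots,I_6$ with the following lengths.
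\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccccc}
\hline
$i$ & 0 & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$w_i$, rounded up & 2.806 & 1.033 & 0.653 & 0.745 & 0.745 & 0.745 & 0.745\\
Length of $I_i$ & 2.81 & 1.04 & 0.66 & 0.75 & 0.75 & 0.75 & 0.75\\
Midpoint of $I_i$ & $-1.095$ & 0.83 & 1.68 & 2.385 & 3.135 & 3.885 & 4.635\\
$\beta_i$, rounded down & $-0.04$ & 0.96 & 2.12 & 2.68 & 3.37 & 4.06 & 4.76\\
\hline
\end{tabular}}
\end{center}
Each $I_i$ has length at least $w_i$ and midpoint at most $\beta_i$. Since $y\mapsto e^{-sy}$ is convex and decreasing, $w_ie^{-s\beta_i}\le\int_{I_i}e^{-sy}\,\mathrm dy$.

For the second sum, $a_j\ge1+\ln t_{j-1}\ge\mu$ gives
\[
e\sum_{j\ge1}e^{-(1+s)a_j}\le e^{-s\mu}\sum_{i\ge4}\frac1{4i^2-2}\le e^{-s\mu}\sum_{i\ge4}\frac1{4i(i-1)}=\frac{e^{-s\mu}}{12}\le\int_{5.01}^\mu e^{-sy}\,\mathrm dy.
\]
For the third sum, Jensen's inequality on each window gives
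\[
e\sum_{j\ge1}L_je^{-(1+s)a_j}\le e\int_{62}^\infty(et)^{-1-s}\,\mathrm dt=\int_\mu^\infty e^{-sy}\,\mathrm dy.
\]
Hence (\ref{eq:three}) is at most $\int_{-5/2}^\infty e^{-sy}\,\mathrm dy=e^{5s/2}/s$, which proves (\ref{eq:goal}).

\subsection{Proof of the Lower Bounds in Theorem \ref{thm:rv}}\label{app:lower}

We first prove $G(h)\ge h+\ln(h+1)$, that is, $sh+\ln\Xi_\ell(1+s)\ge\ln(h+1)$ for all $s>0$. For $s\ge1$, this follows from $\Xi_\ell\ge1$. Let $s<1$ and $c:=\ln(3e/2)$. Since $\ell(k)=\int_{k-1}^k\ln(et)\,\mathrm dt\le\ln(e(k-1/2))$,
\[
e\,\Xi_\ell(1+s)\ge e+e\int_{3/2}^\infty(et)^{-1-s}\,\mathrm dt=e+\frac{e^{-cs}}s\ge\frac{e^s}s.
\]
The last step holds because $(e^s-e^{-cs})/s=\int_{-c}^1e^{sy}\,\mathrm dy$ is convex in $s$, and is less than $e$ at $s=0$ and at $s=1$. Hence $sh+\ln\Xi_\ell(1+s)\ge s(h+1)-1-\ln s\ge\ln(h+1)$.

To prove $B(h)>G(h)$, we combine two graphs. The first is a union of stars that approaches $G(h)$. Let $\lambda$ and $q=q_\lambda$ be given by Lemma \ref{lem:gibbs} for the cost $\ell$. Since $q$ is decreasing, $\PP(N=m):=m(q(m)-q(m+1))$ defines a random variable $N\in\mathbb N$. If $J$ is uniform on $[N]$ given $N$, then $J\sim q$ and $\E[\ln N]=\E[\ell(J)]=h$. Let $\Gamma_n$ be the graph of the sources $X=\min\{N,n\}$ and $Y=(X,U)$, where $U$ is uniform on $[X]$ given $X$. Choosing a uniform edge in each star shows that its entropy is at most $\E[\ln X]\le h$. Any $k$ matchings of $\Gamma_n$ cover probability at most
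\begin{equation}
\E[\min\{1,k/X\}]\le q([k])+\PP(N>n).\label{eq:stars}
\end{equation}

The second graph has no colouring of mean $\ell$-cost at most its entropy. Consider a path with four edges, whose probabilities in order are $(4,3,3,4)/14$. Use the matchings $\{1,3\}$, $\{2,4\}$, $\{1,4\}$ with weights $3/7$, $3/7$, $1/7$. This gives $v=(4,3,3,4)/7$, so the entropy is at most $H_b(3/7)<\ln2$. On the other hand, every proper colouring $K$ has $\E[\ell(K)]\ge\ln2$. Indeed, if $\PP(K=1)\le1/2$, this follows from $\ell(2)=2\ln2$. Otherwise, colour $1$ consists of the two end edges, and
\[
\E[\ell(K)]\ge\tfrac3{14}(\ell(2)+\ell(3))=\tfrac9{14}\ln3>\ln2.
\]
Let $\Gamma$ be the disjoint union of this path, a single edge, and a star with $m>e^h$ equally likely edges. Give them probabilities $\alpha_1,\alpha_2,\alpha_3>0$ with $\alpha_1H_b(3/7)+\alpha_3\ln m=h$. A disjoint union of graphs is a mixture in the sense of Appendix \ref{app:exact}, so $\Gamma$ has entropy at most $h$. Every proper colouring of the star has mean $\ell$-cost at least $\ln m$. Hence every proper colouring of $\Gamma$ has mean $\ell$-cost at least $h+\rho$, where $\rho:=\alpha_1(\ln2-H_b(3/7))>0$.

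Let $\mathcal P$ be the finite set of colour distributions of proper colourings of $\Gamma$, with the colours numbered in decreasing order of probability. Fix $t\in(0,1)$, and take the disjoint union of $\Gamma_n$ and $\Gamma$ with weights $1-t$ and $t$. Its entropy is at most $h$. Let $K_n$ be an optimal code for it. Along a subsequence, the sorted distribution of $K_n$ on $\Gamma$ is a fixed $r\in\mathcal P$. By (\ref{eq:stars}), any $k$ values of $K_n$ then have total probability at most $(1-t)q([k])+tr([k])+\PP(N>n)$. Lemma \ref{lem:major} and (\ref{eq:gibbs}) give
\begin{align*}
B(h)&\ge H((1-t)q+tr)\\
&\ge G(h)+\lambda t\rho-D((1-t)q+tr\,\Vert\,q)\\
&\ge G(h)+\lambda t\rho-t^2\max_{r'\in\mathcal P}\chi^2(r'\Vert q),
\end{align*}
where the last step bounds relative entropy by the $\chi^2$-divergence. The maximum is finite, since each $r'$ has finite support and $q>0$. Taking $t$ small gives $B(h)>G(h)$.

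\subsection{Proof of Theorem \ref{thm:graph}}\label{app:graph}

Since $h>1$, there is $\theta>0$ with
\[
\theta-\ln\ln2+\frac{\ln2}{2(1+\theta)}=h,
\]
and this $\theta$ satisfies $\theta>h-1$. Let $\xi_1,\xi_2$ be independent exponential random variables of mean $1$. Put
\[
R:=(\ln2)e^{-\theta\xi_1},\qquad V:=1-e^{-R},\qquad T:=\xi_2/R,\qquad J:=\lceil T\rceil.
\]
Then $V\le1/2$ and $J|V\sim\mathrm{Geom}(V)$. Since $V\ge Re^{-R/2}$,
\[
\E[\ln(1/V)]\le\E[\ln(1/R)]+\E[R]/2=h.
\]
Write $h_{\mathrm d}$ for differential entropy. Given $J$, the variable $T$ lies in an interval of length $1$, so $H(J)\ge h_{\mathrm d}(T)$. Using $\ln T=\theta\xi_1+\ln\xi_2-\ln\ln2$ and $\E[\ln\xi_2]=-\gamma$,
\begin{align*}
H(J)&\ge h_{\mathrm d}(\ln T)+\E[\ln T]\\
&\ge h_{\mathrm d}(\theta\xi_1)+\theta-\gamma-\ln\ln2\\
&=h+\ln\theta+1-\gamma-\frac{\ln2}{2(1+\theta)}\\
&>h+\ln(h-1)+1-\gamma-1/h.
\end{align*}
The first claim follows from the graphical case of Lemma \ref{lem:subsets}. The second follows by combining it with Theorem \ref{thm:exact} and Proposition \ref{prop:F}.

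\begin{thebibliography}{99}
\bibitem{li-logic} C. T. Li, ``Coding-logic correspondence: Turning information and communication networks into logical formulae via hypergraph Heyting algebra,'' arXiv:2512.21112, 2025.
\bibitem{sfrl} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 11, pp. 6967--6978, 2018.
\bibitem{li-optimal} C. T. Li, ``The optimal constant for one-shot channel simulation and strong functional representation lemma,'' arXiv:2611.13397, 2026.
\bibitem{posner} E. C. Posner and E. R. Rodemich, ``Epsilon entropy and data compression,'' \emph{Ann. Math. Statist.}, vol. 42, pp. 2079--2125, 1971.
\bibitem{kpv} V. Kostina, Y. Polyanskiy, and S. Verd\'u, ``Variable-length compression allowing errors,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 8, 2015.
\bibitem{kostina} V. Kostina, ``Single-shot lossy compression: mutual information bounds,'' arXiv:2602.07280, 2026.
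\bibitem{harsha} P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 1, pp. 438--449, 2010.
\bibitem{li-layered} C. T. Li, ``Discrete layered entropy, conditional compression and a tighter strong functional representation lemma,'' arXiv:2501.13736.
\bibitem{flamich} G. Flamich, S. Hill, F. Alajaji, and T. Linder, ``Functional information, optimal channel simulation and lossy source coding,'' arXiv:2611.20279, 2026.
\bibitem{korner} J. K\"orner, ``Coding of an information source having ambiguous alphabet and the entropy of graphs,'' in \emph{Trans. 6th Prague Conf. Information Theory}, 1973, pp. 411--425.
\bibitem{alon} N. Alon and A. Orlitsky, ``Source coding and graph entropies,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 5, pp. 1329--1339, 1996.
\bibitem{cardinal} J. Cardinal, S. Fiorini, G. Joret, R. M. Jungers, and J. I. Munro, ``An efficient algorithm for partial order production,'' \emph{SIAM J. Comput.}, vol. 39, no. 7, 2010.
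\bibitem{kimura} A. Kimura, T. Uyematsu, S. Kuzuoka, and S. Watanabe, ``Universal source coding over generalized complementary delivery networks,'' arXiv:0710.4987, 2007.
\bibitem{rohwedder} L. Rohwedder and L. Schnaars, ``3.415-approximation for coflow scheduling via iterated rounding,'' arXiv:2502.21197, 2025.
\bibitem{cherniavskii} M. Cherniavskii, A. Fedorovich, M. Koshelev, A. Kupavskii, S. Moiseev, F. Ozhegov, and A. Shekhovtsov, ``Improved approximations for coflow scheduling via iterated rounding and stable matchings,'' arXiv:2610.16068, 2026.
\bibitem{kls} T. Kir\'aly, L. C. Lau, and M. Singh, ``Degree bounded matroids and submodular flows,'' \emph{Combinatorica}, vol. 32, no. 6, pp. 703--720, 2012.
\bibitem{gandhi} R. Gandhi, S. Khuller, S. Parthasarathy, and A. Srinivasan, ``Dependent rounding and its applications to approximation algorithms,'' \emph{J. ACM}, vol. 53, no. 3, pp. 324--360, 2006.
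\bibitem{montgomery} S. Montgomery-Smith and T. Sch\"urmann, ``Unbiased estimators for entropy and class number,'' arXiv preprint, 2014.
\bibitem{schilling} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.
\bibitem{kleitman} D. J. Kleitman, ``Families of non-disjoint subsets,'' \emph{J. Combin. Theory}, vol. 1, pp. 153--155, 1966.
\bibitem{friedgut} E. Friedgut, ``On the measure of intersecting families, uniqueness and stability,'' \emph{Combinatorica}, vol. 28, no. 5, pp. 503--528, 2008.
\bibitem{harris} T. E. Harris, ``A lower bound for the critical probability in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.}, vol. 56, pp. 13--20, 1960.
\bibitem{schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\end{thebibliography}

\end{document}
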